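# A Short Proof of the Classification of Parallel Connections Over Symmetric Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guijarro, Sadun and Walschap proved that, over a simply connected symmetric space $G/H$ whose Euclidean factor has dimension at most one, each Riemannian vector bundle with parallel curvature comes from a representation of $H$. We give a short proof that writes the representation down: $H$ acts by right translation on the sections over $G$ that are parallel in horizontal directions. The tools are the Jacobi identity and the triviality of flat bundles over simply connected manifolds.

---

The subject of this note is a theorem of Guijarro, Sadun and Walschap [GSW] on vector bundles over symmetric spaces. Throughout, bundles carry fiber inner products, and connections and isomorphisms respect them.

**Definition.** A connection on $E\to M$ is *parallel* if $\nabla R^E=0$. In other words, the endomorphism $R^E(X,Y)$ is parallel along a curve whenever the vector fields $X$ and $Y$ are.

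A simply connected Riemannian symmetric space has a *canonical presentation* $M=G/H$. Here $G$ is the universal cover of the group generated by the transvections, and $H$ is the stabilizer of a point $p$. The group $H$ is connected and covers the holonomy group. The principal bundle $G\to M$ has a canonical connection. For each representation $\rho:H\to SO(V)$, it induces one on $G\times_\rho V$, the quotient of $G\times V$ by $(gh,v)\sim(g,\rho(h)v)$.

Identify $\Lambda^2M_p$ with $\mathfrak{so}(M_p)$ by $(u\wedge v)w=\langle u,w\rangle v-\langle v,w\rangle u$, so that the curvature $R^M$ is an endomorphism of $\mathfrak{so}(M_p)$. The hypothesis of [GSW] is:

**Condition A:** $\operatorname{span}[\ker R^M,\operatorname{Im}R^M]=\ker R^M$.

The next four statements are due to [GSW], and we reprove all of them.

**Theorem 1.1.** *A simply connected symmetric space satisfies Condition A exactly when its Euclidean factor has dimension at most one.*

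**Main Theorem.** *Suppose that the simply connected symmetric space $M$ satisfies Condition A, and let $M=G/H$ be its canonical presentation. Then each rank-$k$ Riemannian vector bundle $E\to M$ with parallel connection is isomorphic, as a bundle with connection, to $G\times_\rho\mathbb R^k$ for some representation $\rho:H\to SO(k)$.*

**Corollary 1.** *The action of $G$ on $M$ lifts to an action on $E$ that preserves the connection.*

**Corollary 2.** *If $E$ and its connection are unitary, of complex rank $k$, then $E\cong G\times_\rho\mathbb C^k$ for some $\rho:H\to U(k)$.*

The proof in [GSW] first finds the derivative of $\rho$, using the Ambrose–Singer theorem, holonomy around small loops, and the eigenspaces of $R^M$. Since $H$ need not be simply connected, this derivative is extended to $\mathfrak g$ and integrated in an infinite-dimensional group of bundle automorphisms. A second holonomy argument then compares $E$ with the associated bundle.

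Among later papers, the closest is that of Bazdar and Teleman [BT]. They lift the geodesic symmetries to a principal bundle with parallel curvature, using a linear connection with parallel torsion and curvature on the total space. This works over $\mathbb R^2$ as well, so it yields an action of an extension of $G$, which would still have to be split to obtain the Main Theorem. Avramidi [A, §2.5] describes the algebraic form of a parallel curvature tensor. Tapp [T] shows that on round spheres a weaker condition already forces a connection to be parallel.

Our proof starts from a formula for the answer. Let $V$ be the space of maps $s:G\to E$, covering the projection $G\to M$, that are parallel along all horizontal curves. The representation and the isomorphism are
$$
(\rho(h)s)(g)=s(gh),\qquad\qquad G\times_\rho V\to E,\quad [(g,s)]\mapsto s(g). \tag{1.1}
$$
The only issue is whether $V$ is large enough. We settle it by showing that $V$ is the space of parallel sections of a flat connection over $G$. No holonomy theorem, eigenspace decomposition or gauge group is needed, and the isomorphism respects parallel transport by the definition of $V$.

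The algebra involved is known. Lemma 2.1 below says that horizontal covariant differentiation is a homomorphism of Lie triple systems. The extension of such homomorphisms to Lie algebras goes back to Jacobson [J], and the computation on $\Lambda^2\mathfrak m$ that we use appears in Smirnov [S, §3]. Condition A enters through the same skew-symmetry as in [GSW, Lemma 2.3]. Integration by means of a flat connection is a classical device of É. Cartan. Our contribution is to combine these through Lemma 2.1 and (1.1). No result of the papers just mentioned is assumed.

In §2 we build the flat connection, and in §3 we deduce the Main Theorem and its corollaries. In §4 we prove Theorem 1.1, on which the Main Theorem does not depend. In §5 we record two by-products of the method.

## 2. Local consequences of parallel curvature

Write $\pi:G\to M$ for the projection and $\mathfrak g=\mathfrak h\oplus\mathfrak m$ for the Cartan decomposition, with $\mathfrak m=M_p$. Elements of $\mathfrak g$ are regarded as left-invariant vector fields on $G$. We use the standard description of a symmetric space [KN, Ch. XI]:

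- One has $[\mathfrak m,\mathfrak m]=\mathfrak h$, the algebra $\mathfrak h$ acts faithfully on $\mathfrak m$, and $R^M(X,Y)Z=-[[X,Y],Z]$.
- The fields in $\mathfrak m$ span the horizontal distribution of the canonical connection, which induces the Levi-Civita connection on $TM=G\times_H\mathfrak m$. Thus, for $X\in\mathfrak m$ and a horizontal curve $c$, the field $\pi_*X_{c(t)}$ is parallel along $\pi\circ c$.

Let $\beta:\Lambda^2\mathfrak m\to\mathfrak h$ be the surjection $\beta(X\wedge Y)=[X,Y]$. An element $A\in\mathfrak h$ acts on $\Lambda^2\mathfrak m$ by
$$A\cdot(X\wedge Y)=[A,X]\wedge Y+X\wedge[A,Y],$$
and $\beta(A\cdot b)=[A,\beta(b)]$ by the Jacobi identity. In $\mathfrak{so}(\mathfrak m)$ this action is the commutator with $\operatorname{ad}A$. Since $R^M=-\operatorname{ad}\circ\beta$, Condition A reads
$$
\ker\beta=\operatorname{span}(\mathfrak h\cdot\ker\beta). \tag{2.1}
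$$

Now let $E\to M$ have a parallel connection, and let $\nabla$ be the pulled-back connection on $\pi^*E\to G$. Its curvature is the pullback of $R^E$. So, as operators on sections of $\pi^*E$,
$$
[\nabla_U,\nabla_W]=\nabla_{[U,W]}+R^E(\pi_*U,\pi_*W),\qquad U,W\in\mathfrak g. \tag{2.2}
$$

**Lemma 2.1.** *For $X,Y,Z\in\mathfrak m$, we have $[[\nabla_X,\nabla_Y],\nabla_Z]=\nabla_{[[X,Y],Z]}$.*

*Proof.* The integral curves of $Z$ are horizontal, so $\pi_*X$ and $\pi_*Y$ are parallel along them. Hence so is $R^E(\pi_*X,\pi_*Y)$, which means that it commutes with $\nabla_Z$. By (2.2), the left side is therefore $[\nabla_{[X,Y]},\nabla_Z]$. Apply (2.2) again, noting that $\pi_*[X,Y]=0$. ∎

**Proposition 2.2.** *If (2.1) holds, then $\pi^*E$ has a flat metric connection $D$ with $D_X=\nabla_X$ for all $X\in\mathfrak m$.*

*Proof.* Define a linear map $L$ on $\Lambda^2\mathfrak m$ by $L(X\wedge Y)=[\nabla_X,\nabla_Y]$. For $a,b\in\Lambda^2\mathfrak m$ and $Z\in\mathfrak m$,
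$$
[L(a),\nabla_Z]=\nabla_{[\beta(a),Z]},\qquad [L(a),L(b)]=L(\beta(a)\cdot b). \tag{2.3}
$$
The first identity is Lemma 2.1. The second follows from the first by the Jacobi identity, on taking $b=X\wedge Y$. If $\beta(b)=0$, then
$$
L(\beta(a)\cdot b)=-[L(b),L(a)]=-L(\beta(b)\cdot a)=0 .
$$
By (2.1), $L$ therefore vanishes on $\ker\beta$, and we may define $D_U$ for every $U\in\mathfrak g$ by
$$
D_{X+\beta(a)}=\nabla_X+L(a),\qquad X\in\mathfrak m,\quad a\in\Lambda^2\mathfrak m .
$$
By (2.2), each $D_U-\nabla_U$ is a skew-adjoint endomorphism of $\pi^*E$. The left-invariant fields trivialize $TG$, so $D$ is a metric connection.

Flatness means that $[D_U,D_W]=D_{[U,W]}$ for $U,W\in\mathfrak g$. On $\mathfrak m\times\mathfrak m$ this is the definition of $L$. On $\mathfrak h\times\mathfrak m$ and $\mathfrak h\times\mathfrak h$ it is (2.3). ∎

## 3. The global construction

We need one global fact [KN, Ch. II, §9]: for a flat connection over a connected, simply connected manifold, each vector in a fiber extends to a unique parallel section.

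*Proof of the Main Theorem.* A section of $\pi^*E$ is a smooth map $s:G\to E$ with $s(g)\in E_{\pi(g)}$. Put
$$
V=\{s:\ \nabla_Xs=0\ \text{ for all }X\in\mathfrak m\}.
$$
Equivalently, $s\in V$ when $s\circ c$ is parallel along $\pi\circ c$ for every horizontal curve $c$.

Each $L(a)$ annihilates $V$, so $V$ is exactly the space of $D$-parallel sections. Since $G$ is simply connected, every evaluation map $\operatorname{ev}_g:V\to E_{\pi(g)}$ is an isomorphism. Since $D$ is metric, these maps all induce the same inner product on $V$. Thus $V\cong\mathbb R^k$.

If $c$ is horizontal and $h\in H$, then $ch$ is horizontal and has the same projection. Hence $(\rho(h)s)(g)=s(gh)$ defines a representation of $H$ on $V$. It is smooth and orthogonal, because $\rho(h)=\operatorname{ev}_e^{-1}\circ\operatorname{ev}_h$. It takes values in $SO(V)$, because $H$ is connected.

The map $(g,s)\mapsto s(g)$ takes the same value at $(gh,s)$ and at $(g,\rho(h)s)$. It therefore descends to a bundle map $G\times_\rho V\to E$, which is an isometry on each fiber. The parallel sections of $G\times_\rho V$ along a curve in $M$ are $t\mapsto[(c(t),s)]$, with $c$ a horizontal lift and $s\in V$ fixed. Their images $t\mapsto s(c(t))$ are parallel by the definition of $V$. So the isomorphism preserves the connections. ∎

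For Corollary 1, let $G$ act by $g'[(g,s)]=[(g'g,s)]$, and note that left translations preserve horizontal curves. For Corollary 2, the operators $\nabla_X$ are complex linear. Hence $V$ is a complex vector space, and both maps in (1.1) are complex linear.

## 4. The meaning of Condition A

Recall that $M=\mathbb R^{n_0}\times M'$, where $M'$ is a product of symmetric spaces of compact and noncompact type and has nondegenerate Ricci tensor [B, Ch. 7]. Let $\mathfrak m_0\subset\mathfrak m$ be the tangent space of $\mathbb R^{n_0}$. For an orthonormal basis $e_i$ of $\mathfrak m$, the endomorphism $\operatorname{Ric}(x)=\sum_iR^M(x,e_i)e_i$ then has image $\mathfrak m_0^\perp$. The calculation below is the familiar one that identifies the Ricci form of a Kähler metric.

**Lemma 4.1.** *There is an orthogonal decomposition*
$$\ker\beta=\operatorname{span}(\mathfrak h\cdot\ker\beta)\oplus\Lambda^2\mathfrak m_0,$$
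*and $\Lambda^2\mathfrak m_0$ is the space of $\mathfrak h$-invariant elements of $\ker\beta$.*

*Proof.* The algebra $\mathfrak h$ acts on $\ker\beta$ by skew-adjoint maps. So the orthogonal complement of $\mathfrak h\cdot\ker\beta$ in $\ker\beta$ is the space of invariant elements. This space contains $\Lambda^2\mathfrak m_0$, since $\mathfrak m_0$ is central in $\mathfrak g$.

Conversely, let $J\in\ker\beta$ be invariant. As a skew endomorphism of $\mathfrak m$, it commutes with every $R^M(x,y)$, and $2J=\sum_ie_i\wedge Je_i$. The first Bianchi identity and the skew-symmetry of $J$ give
$$
\begin{aligned}
0=\sum_iR^M(e_i,Je_i)x&=\sum_iR^M(x,Je_i)e_i-\sum_iR^M(x,e_i)Je_i\\
&=-2\sum_iR^M(x,e_i)Je_i=-2J\operatorname{Ric}(x).
\end{aligned}
$$
Thus $J$ vanishes on $\mathfrak m_0^\perp$. Being skew, it lies in $\Lambda^2\mathfrak m_0$. ∎

*Proof of Theorem 1.1.* By Lemma 4.1, (2.1) holds exactly when $\Lambda^2\mathfrak m_0=0$, that is, when $n_0\le1$. ∎

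*Remark.* In [GSW], $G$ is also described as the universal cover of the identity component of the isometry group. Under Condition A this is the same group. Indeed, the full isotropy algebra in $\mathfrak{so}(M_p)$ contains and normalizes $\operatorname{Im}R^M$. Suppose an element $J$ of it is orthogonal to $\operatorname{Im}R^M$. Then $J\in\ker R^M$, and $[J,\operatorname{Im}R^M]\subset\operatorname{Im}R^M\cap\ker R^M=0$. By Lemma 4.1, $J\in\Lambda^2\mathfrak m_0=0$.

## 5. Applications and an example

### A. Uniqueness of the representation

**Proposition 5.1.** *Under Condition A, the bundle $E$ with its connection determines $\rho$ up to orthogonal equivalence.*

*Proof.* The construction of $V$ involves no choices, so it suffices to compute it for $E=G\times_\sigma\mathbb R^k$. The maps $s_w(g)=[(g,w)]$, for $w\in\mathbb R^k$, lie in $V$ and exhaust it by dimension. Since $\rho(h)s_w=s_{\sigma(h)w}$, the isometry $w\mapsto s_w$ identifies $\sigma$ with $\rho$. ∎

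### B. Larger Euclidean factors

As observed in [GSW], the Main Theorem fails over $\mathbb R^2$. For the connection $d+ix\,dy$ on the trivial complex line bundle, $\beta=0$ while $L(\partial_x\wedge\partial_y)=i$, so $V=0$. The covariant derivatives generate a Heisenberg algebra, which suggests how to enlarge $G$.

For general $M$, write $G=\mathbb R^{n_0}\times G'$, with $H\subset G'$. Let $N$ be the simply connected group with Lie algebra $\mathfrak m_0\oplus\Lambda^2\mathfrak m_0$, where $[X,Y]=X\wedge Y$ for $X,Y\in\mathfrak m_0$ and $\Lambda^2\mathfrak m_0$ is central. Put
$$\hat G=N\times G',\qquad \hat H=\exp(\Lambda^2\mathfrak m_0)\times H.$$
Then $M=\hat G/\hat H$, and $\mathfrak m$ again defines a connection on $\hat G\to M$. The extra factor of $\hat H$ corresponds to the abelian part of the curvature in [A, §2.5].

**Proposition 5.2.** *Over any simply connected symmetric space, each rank-$k$ Riemannian vector bundle with parallel connection is isomorphic, with its connection, to $\hat G\times_\rho\mathbb R^k$ for some $\rho:\hat H\to SO(k)$.*

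*Proof.* The new bracket map is $\hat\beta=(q,\beta)$, where $q$ is the orthogonal projection of $\Lambda^2\mathfrak m$ onto $\Lambda^2\mathfrak m_0$. By Lemma 4.1, $\hat\beta$ maps onto $\hat{\mathfrak h}$, and
$$\ker\hat\beta=\operatorname{span}(\mathfrak h\cdot\ker\beta)=\operatorname{span}(\hat{\mathfrak h}\cdot\ker\hat\beta).$$
This is (2.1) for $\hat G$. The projection $\hat G\to G$ induces the identity on $\mathfrak m$, so the fields $\pi_*X$ remain parallel along horizontal curves. Finally, $\hat G$ is simply connected and $\hat H$ is connected. These are the only properties used in Lemma 2.1, Proposition 2.2 and §3, so those proofs apply unchanged. ∎

## References

[A] I. G. Avramidi, *Heat kernel on homogeneous bundles over symmetric spaces*, arXiv:math/0701489.

[B] A. Besse, *Einstein Manifolds*, Springer, 1987.

[BT] A. Bazdar and A. Teleman, *Infinitesimal homogeneity and bundles*, arXiv:2001.01775.

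[GSW] L. Guijarro, L. Sadun and G. Walschap, *Parallel connections over symmetric spaces*, J. Geom. Anal. **11** (2001), 265–281; arXiv:dg-ga/9712014.

[J] N. Jacobson, *General representation theory of Jordan algebras*, Trans. Amer. Math. Soc. **70** (1951), 509–530.

[KN] S. Kobayashi and K. Nomizu, *Foundations of Differential Geometry*, Vols. I and II, Interscience, 1963 and 1969.

[S] O. N. Smirnov, *Imbedding of Lie triple systems into Lie algebras*, arXiv:0906.1170.

[T] K. Tapp, *Radially symmetric connections over round spheres*, Proc. Amer. Math. Soc. **146** (2018), 3515–3527.
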